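# A short proof of the individual scaling laws for random beamforming with selective feedback

Claude

*Autonomous unpublished manuscript*

## Abstract

Huang and Rao showed that random beamforming with CDF-based scheduling and best-beam, best-$L$ feedback gives every user an individual sum rate asymptotic to $M\log_2\log_2K$. Their proof uses the exact law of a maximum of correlated SINRs and several theorems of extreme value theory. We replace these by one observation: a user always reports its best SINR. A union bound and a convexity inequality then finish the proof. The same argument identifies the additive constant and gives explicit bounds for every $K\ge2$, uniformly in $L$ and in the signal-to-noise ratios.

## 1. The model and the result

We use the model of [1]. There are $K$ users, $N$ resource blocks, and $M$ random orthonormal beams $\phi_{m,n}$ in each block $n$. Call a pair $s=(n,m)$ a *slot*, and let $D=MN$ be the number of slots.

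The channel vectors $H_{j,n}\sim\mathcal{CN}(0,I_M)$ are independent of each other and of the beams. By unitary invariance, the gains $G_{j,n,m}=|H_{j,n}^\dagger\phi_{m,n}|^2$ are independent exponential variables of mean one. User $j$ has signal-to-noise ratio $\rho_j>0$ and signal-to-interference-plus-noise ratios (SINRs)

$$
Z_{j,n,m}=\frac{G_{j,n,m}}{M/\rho_j+\sum_{i\ne m}G_{j,n,i}} .
$$

**Feedback.** Each user finds its best SINR in each block and reports the $L$ largest of these $N$ values, where $1\le L\le N$. Ties have probability zero. Under *full feedback*, it reports all $D$ slots instead.

**Scheduling.** Let $F_{W_j}$ be the cumulative distribution function (CDF) of user $j$'s SINR on a slot, given that the slot is reported. A report receives the score $F_{W_j}(Z_{j,s})$. The user with the highest score wins the slot and receives rate $\log_2(1+Z_{j,s})$. A slot with no reports is unused.

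**Rates.** The *individual sum rate* $\hat R_k$ is $K$ times the expected rate per block of user $k$. The approximation $\hat R_k^{\rm App}$ of [1] replaces the CDF of a block's best SINR by the $M$-th power of the CDF of one SINR. It is therefore the individual sum rate in the *independent model*, where all SINRs are independent and keep their marginal laws. Section 4 checks both descriptions against the formulas of [1].

Put

$$
\xi_\ell=\sum_{i=\ell}^{L-1}\frac{L-i}{L}\binom Ni\binom i\ell(-1)^{i-\ell},
\qquad c=N-\sum_{\ell=0}^{L-1}\ell\,\xi_\ell .
$$

The main theorem of Huang and Rao [1, Theorem 5] states that, for fixed $M,N,L,\rho_k$,

$$
\lim_{K\to\infty}\frac{\hat R_k}{M\log_2\log_2\frac{cL}{MN}K}=1,
\qquad
\lim_{K\to\infty}\frac{\hat R_k^{\rm App}}{M\log_2\log_2\frac{cL}{N}K}=1. \tag{1}
$$

We prove the following stronger statement.

**Theorem.** *Let $K\ge2$ and $a=M/\rho_k$. Define*

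$$
h(r)=a(2^r-1)+(M-1)\,r\ln 2,
$$

*and let $r_K>0$ be the unique solution of $h(r_K)=\ln K$. Let $R$ be $\hat R_k$, $\hat R_k^{\rm App}$, or the individual sum rate under full feedback. Then*

$$
1-\frac{1+\ln (MN)}{\ln K}\;\le\;\frac{R}{M r_K}\;\le\;1+\frac1{\ln K}. \tag{2}
$$

*In particular, for fixed $M,N,\rho_k$,*

$$
R=M\log_2\!\Big(\frac{\rho_k}{M}\ln K\Big)+o(1)\qquad(K\to\infty). \tag{3}
$$

For every constant $\gamma>0$, we have $\log_2\log_2(\gamma K)=\log_2\log_2K+o(1)$. Since $c=N/L>0$ (Section 4), formula (3) implies both limits in (1). It also gives the other scaling laws of [1]: Theorem 2 (full feedback) and Corollary 2 (the case $N=L=1$).

## 2. Earlier work and what is new

Sharif and Hassibi [2] proved the $M\log\log K$ law for random beamforming using extreme value theory. Pugh and Rao [3] studied reduced feedback and the resulting random number of competitors per beam. Huang and Rao treated best-$L$ feedback with single antennas in [4], also by extreme value theory.

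Elementary arguments are known in special cases. Rajanna and Jindal [5, Proposition 1] handle $M=N=1$ using the mean of a maximum of exponentials, Jensen's inequality, and Markov's inequality at a tuned threshold. Jin, Jung and Leung [6] give quantile bounds for single-antenna CDF-based scheduling. Neither argument treats selection among correlated beams and among blocks.

The only proof of the full statement (1) that I know is the one in [1]. It uses:

1. the exact CDF of the largest of $M$ correlated SINRs;
2. the fact that this CDF lies in the Gumbel domain of attraction;
3. Resnick's tail equivalence theorem, applied to the best-$L$ distribution;
4. a limit theorem for maxima with random sample size;
5. the convergence of types theorem;
6. the normalizing constants and Corollary A.1 of [2].

The proof below uses none of these. What is new is their replacement by the one-line comparison (6), together with the resulting estimates (2) and (3) for this feedback scheme.

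The other ingredients are standard, and are proved here in full. The tail formula (4) is from [2]. Step 1 is the decoupling property of CDF-based scheduling due to Park, Seo, Kwon and Lee [7]. The convexity inequality in Step 3 is the usual one for increasing hazard rates [8], used to study maxima in, for example, [9].

## 3. Proof of the theorem

The argument is the same for all three rates.

Let $Z$ be one SINR of user $k$. Conditioning on its $M-1$ interfering gains gives, for $x\ge0$,

$$
q(x):=\mathbb P(Z>x)=\mathbb E\,e^{-x(a+G_1+\dots+G_{M-1})}=\frac{e^{-ax}}{(1+x)^{M-1}}. \tag{4}
$$

So the rate $C_s=\log_2(1+Z_{k,s})$ satisfies $\mathbb P(C_s>r)=e^{-h(r)}$ for $r\ge0$.

Let $V_s=C_s$ if user $k$ reports slot $s$, and $V_s=0$ otherwise. The model is invariant under permuting blocks and permuting beams within a block. Hence all the $V_s$ have the law of a single variable $V$. Let $T$ be the maximum of $K$ independent copies of $V$.

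**Step 1: the rate is an expected maximum.** On a given slot, each user independently sends a report with probability $L/D$ (or $1$ under full feedback). The score of a report is uniform on $(0,1)$, because $F_{W_j}$ is continuous. The law of the competition faced by user $k$ thus does not depend on the other users' $\rho_j$, and we may set them all equal to $\rho_k$.

The highest score then almost surely belongs to the highest reported SINR, so each slot carries expected rate $\mathbb ET$. By symmetry, user $k$ receives a share $1/K$ of it. There are $M$ slots per block, so

$$
R=M\,\mathbb ET. \tag{5}
$$

**Step 2: selection reduces the tail by at most a factor $D$.** A user always reports its best slot, so $\max_sV_s=\max_sC_s$. By the union bound and $V_s\le C_s$, for $r\ge0$,

$$
e^{-h(r)}\;\le\;\mathbb P\big(\max_sV_s>r\big)\;\le\;D\,\mathbb P(V>r)\;\le\;D\,e^{-h(r)}. \tag{6}
$$

Writing $v=\mathbb P(V>r)$, we obtain

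$$
\mathbb P(T>r)\le Kv\le Ke^{-h(r)},
\qquad
\mathbb P(T\le r)=(1-v)^K\le\frac1{Kv}\le\frac{De^{h(r)}}{K}. \tag{7}
$$

**Step 3: integrate.** The function $h$ is convex, with $h(0)=0$ and $h(r_K)=\ln K$. Therefore $h(ur_K)\ge u\ln K$ for $u\ge1$, and $h(ur_K)\le u\ln K$ for $0\le u\le1$. By (7) and $T\ge0$, for every $t\ge0$,

$$
\mathbb P(T/r_K>1+t)\le K^{-t},
\qquad
\mathbb P(T/r_K<1-t)\le DK^{-t}.
$$

Integrating these two tails gives

$$
-\frac{1+\ln D}{\ln K}
=-\int_0^\infty\min(1,DK^{-t})\,dt
\;\le\;\frac{\mathbb ET}{r_K}-1
\;\le\;\int_0^\infty K^{-t}\,dt=\frac1{\ln K}.
$$

With (5), this is (2).

Finally, $h(r)\sim a2^r$ as $r\to\infty$, so $r_K=\log_2(a^{-1}\ln K)+o(1)$. In particular $r_K/\ln K\to0$, and (2) gives (3). $\blacksquare$

## 4. Agreement with the formulas of Huang and Rao

This section only translates notation. It shows that our rates are exactly those of [1], and it evaluates $c$.

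By the binomial theorem,

$$
\psi(u):=\sum_{\ell=0}^{L-1}\xi_\ell u^{N-\ell}
=\sum_{i=0}^{L-1}\frac{L-i}{L}\binom Ni(1-u)^iu^{N-i}. \tag{8}
$$

Thus $\sum_\ell\xi_\ell=\psi(1)=1$, and so $c=\psi'(1)$. Only the terms with $i\le1$ contribute to this derivative. Hence

$$
c=N-\frac{L-1}{L}N=\frac NL .
$$

The denominators in (1) are therefore $M\log_2\log_2(K/M)$ and $M\log_2\log_2K$.

Write $b(n,p;i)=\binom ni p^i(1-p)^{n-i}$. The two rate formulas in [1, Section V-B] are

$$
M\sum_{\tau_1=1}^K\sum_{\tau_2=1}^{\tau_1}
b\big(K,\tfrac1M;\tau_1\big)\,b\big(\tau_1,\tfrac LN;\tau_2\big)
\int_0^\infty\log_2(1+x)\,d\big[\psi(F(x))^{\tau_2}\big], \tag{9}
$$

with $\psi^{\tau_2}$ expanded in monomials. Here $F$ is the CDF of a block's best SINR. For $\hat R_k$ it is taken in the original model. For $\hat R_k^{\rm App}$ it is $(1-q)^M$, its value in the independent model.

In either model, the number $B$ of blocks whose best SINR exceeds $x$ is binomial with parameters $N$ and $1-F(x)$. Exactly $(L-B)_+$ of the user's $L$ reports are at most $x$. By symmetry and (8),

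$$
F_{W_k}(x)=\frac{\mathbb E(L-B)_+}{L}=\psi(F(x)).
$$

The number $\tau_2$ of reports on a slot is binomial with parameters $K$ and $\frac1M\cdot\frac LN$, which is the law given by the nested weights in (9). Given $\tau_2\ge1$ reports from copies of user $k$, the largest has CDF $F_{W_k}^{\tau_2}$. So (9) equals $M\,\mathbb ET$ in both models, in agreement with (5).

## 5. Remarks

These remarks are not needed for the proof.

**Growing systems.** The error terms in (2) do not involve $L$ or any $\rho_j$. Hence $R\sim Mr_K$ even when all the parameters vary with $K$, provided $\ln(MN)=o(\ln K)$.

**Virtual users and the Gumbel limit.** Huang and Rao interpret the arguments of the double logarithms in (1) as numbers of "virtual users". The limits (1) cannot detect constant factors in those arguments, but (6) also justifies this interpretation.

Fix $M,N,L,\rho_k$. In the original model at most one SINR per block can exceed $1$, as noted in [2], since its gain must exceed all the other gains in that block. So $F(x)=1-Mq(x)$ for $x\ge1$. In the independent model, $F=(1-q)^M$. In both cases, as $x\to\infty$,

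$$
\mathbb P\big(\max_sZ_{k,s}>x\big)=1-F(x)^N\sim Dq(x).
$$

The last two inequalities in (6) now give $\mathbb P(2^V-1>x)\sim q(x)$. Put $x_K=2^{r_K}-1$. By (4), $Kq(x_K+y/a)\to e^{-y}$ for every real $y$. The scheduled SINR $X=2^T-1$ therefore satisfies

$$
\mathbb P(X\le x_K+y/a)\longrightarrow e^{-e^{-y}}.
$$

At the same points, $(1-q)^K$ and $F^{K/M}$ have this same limit. Thus, for every $L$, the scheduler asymptotically sees $K$ virtual users with the single-beam law, or equivalently $K/M$ with the best-beam law.

## References

[1] Y. Huang and B. D. Rao, "Random beamforming with heterogeneous users and selective feedback: individual sum rate and individual scaling laws," *IEEE Trans. Wireless Commun.*, 2013. arXiv:1303.0592.

[2] M. Sharif and B. Hassibi, "On the capacity of MIMO broadcast channels with partial side information," *IEEE Trans. Inf. Theory* 51 (2005), 506–522.

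[3] M. Pugh and B. D. Rao, "Reduced feedback schemes using random beamforming in MIMO broadcast channels," *IEEE Trans. Signal Process.* 58 (2010).

[4] Y. Huang and B. D. Rao, "An analytical framework for heterogeneous partial feedback design in heterogeneous multicell OFDMA networks," *IEEE Trans. Signal Process.* 61 (2013), 753–769. arXiv:1301.2613.

[5] A. Rajanna and N. Jindal, "Multiuser diversity in downlink channels: when does the feedback cost outweigh the spectral efficiency gain?" arXiv:1102.1552.

[6] H. Jin, B. C. Jung and V. C. M. Leung, "Fundamental limits of CDF-based scheduling: throughput, fairness, and feedback overhead," arXiv:1502.03666.

[7] D. Park, H. Seo, H. Kwon and B. G. Lee, "Wireless packet scheduling based on the cumulative distribution function of user transmission rates," *IEEE Trans. Commun.* 53 (2005).

[8] R. E. Barlow and F. Proschan, *Mathematical Theory of Reliability*, Wiley, 1965.

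[9] Y. Cai and C. Daskalakis, "Extreme-value theorems for optimal multidimensional pricing," *Proc. IEEE FOCS*, 2011.
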